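\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\sets}[2]{\{\,#1\,;\,#2\,\}}
\DeclareMathOperator{\Op}{\mathsf{Op}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the Buzano-Toft theorem]
{A short proof of the Buzano-Toft theorem on
Schatten-von Neumann operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a H\"ormander metric with Planck function $h_g$, let
$a\in S(m,g)$ and $p\in[1,\infty]$, and suppose that
$h_g^{N/2}m\in L^p$ for some $N\ge0$. Buzano and Toft proved that the
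Weyl operator of $a$ is a Schatten-von Neumann operator of order $p$
exactly when $a\in L^p$. We give a short proof, by showing that either
condition makes $a$ a sum of bump functions with coefficients in a
weighted $\ell^p$ space. One argument covers both implications, all
$p$, compactness and, for split metrics, all quantizations $\Op_t$.
The weight $m$ need not be temperate.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The purpose of this paper is to simplify the proof of the main theorem
of Buzano and Toft \cite{BT}, which decides whether an individual
symbol in a H\"ormander class defines a Schatten-von Neumann operator.

For $t\in\mathbf R$ and $a\in\mathscr S'(\rr{2n})$, the operator
$\Op_t(a):\mathscr S(\rr n)\to\mathscr S'(\rr n)$ is given, in the
sense of distributions, by
$$
\Op_t(a)f(x)=(2\pi)^{-n}\iint a((1-t)x+ty,\xi)f(y)
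e^{i\scal{x-y}\xi}\,dy\,d\xi .
$$
The choice $t=1/2$ is the Weyl quantization. We write $a\in s_{t,p}$
when $\Op_t(a)$ lies in the Schatten-von Neumann class $\mathscr I_p$
on $L^2(\rr n)$.

For whole symbol classes one has, under the usual conditions on $m$
and $g$,
\begin{equation}\label{classes}
S(m,g)\subseteq s_{t,p}\quad\Longleftrightarrow\quad m\in L^p .
\end{equation}
The case $p=\infty$ is H\"ormander's theorem on $L^2$ continuity
\cite{Ho1,Ho3}. For general $p$, \eqref{classes} is due to Buzano and
Nicola \cite{BN} for a restricted family of metrics, and to Toft
\cite{To} in general.

For a single symbol the question is whether
\begin{equation}\label{single}
a\in L^p\quad\Longleftrightarrow\quad a\in s_{t,p},
\end{equation}
given only that $a\in S(m,g)$ and $h_g^{N/2}m\in L^p$ for some
$N\ge0$. The implication from left to right was proved by H\"ormander
\cite[Theorem 3.9]{Ho2} for $p=1$, $t=1/2$, and by Toft \cite{To} for
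all $p\ge1$; see \cite{BCPT} for a variant with $p\le1$. The converse
is due to Buzano and Toft, in \cite{BT0} for $p=\infty$ and in
\cite{BT} in general.

The proof of \eqref{single} in \cite{BT} has three separate parts.
Sufficiency is quoted from \cite{To}. Necessity is proved by pairing
$a$ with localized pieces of $a|a|^{p-2}$. Since this function need
not be smooth at the zeros of $a$, one has to select the balls where
$a$ is large, and then find smaller balls where $|a|$ stays large and
dominates the derivatives of $a$. Finally, $t\ne1/2$ is reduced to the
Weyl case by an asymptotic expansion and $L^p$ inequalities for
intermediate derivatives.

In Section \ref{sec:main} the three parts are replaced by one
argument. We cover phase space by balls $U_j$ for the metric $g/h_g$,
and consider uniformly smooth functions $u_j$ supported in $U_j$. The
linear map $c\mapsto\sum c_ju_j$ sends a weighted $\ell^p$ space into
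both $L^p$ and $s_{t,p}$. By duality, the smooth averages over $U_j$
of an element of either space form a sequence in that $\ell^p$ space.
By the mean value theorem, finitely many such averages of $a$,
together with $h_g^{N/2}m$, bound all derivatives of $a$ on $U_j$.
Hence $a$ itself has the form $\sum c_ju_j$, and lies in both spaces.
The test functions do not depend on $a$, so the zeros of $a$ play no
role. The argument also removes the assumption in \cite{BT} that $m$
be temperate when $t\ne1/2$.

We rely only on textbook facts, stated in Section \ref{sec:prel}. The
one substantial fact among them is the $L^2$ continuity of operators
with symbols in $S(1,g)$, which the earlier proof also needs. Several
ingredients of the argument are borrowed. Passing to a finer metric
and summing local Schatten norm estimates goes back to \cite{Ho2,To},
and the idea of obtaining necessity by duality is from \cite{BT}.
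Lemmas \ref{metric} and \ref{trace} are known in substance (cf.\
\cite{Ho2,Ho3,To,BT}), and we include their proofs. Describing a
function space by smooth atoms and local averages is a familiar
device, see e.g.\ \cite{FJ}. Our contribution is the observation that
one such description serves $L^p$ and $s_{t,p}$ simultaneously, and
that this is enough for \eqref{single}.

In Section \ref{sec:cons} we record the consequence for the classes
$S^r_{\rho,\delta}$. Results in \cite{BT} are numbered as in the arXiv
version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes the notation and lists the results which will be
used without proof.

\subsection{Metrics on the symplectic space}

After a choice of symplectic basis, the phase space is $W=\rr{2n}$,
with $\sigma((x,\xi),(y,\eta))=\scal y\xi-\scal x\eta$. Its euclidean
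open unit ball is denoted by $B$, and the measure of $U\subseteq W$ by
$|U|$. A metric $g$ is a measurable family of positive definite
quadratic forms $g_X$, $X\in W$. Put
$$
g^\sigma_X(Z)=\sup_{Y\ne0}\frac{\sigma(Y,Z)^2}{g_X(Y)},
\qquad
h_g(X)^2=\sup_{Z\ne0}\frac{g_X(Z)}{g^\sigma_X(Z)},
$$
and let $K_g(X,Y)$ be the least $K$ such that
$K^{-1}g_X\le g_Y\le Kg_X$. The metric is \emph{slowly varying} if,
for some $c,C>0$,
\begin{equation}\label{slow}
g_X(X-Y)\le c\quad\Longrightarrow\quad K_g(X,Y)\le C,
\end{equation}
and \emph{$\sigma$-temperate} if, for some $C,M>0$,
\begin{equation}\label{temp}
K_g(X,Y)\le C(1+g_X^\sigma(X-Y))^M .
\end{equation}
(This is equivalent to the one-sided condition
$g_X\le Cg_Y(1+g_X^\sigma(X-Y))^M$, since the dual form of the latter
bounds $g_Y^\sigma(X-Y)$ by $C(1+g_X^\sigma(X-Y))^{M+1}$.)

As in \cite{BT}, $g$ is \emph{feasible} if it is slowly varying and
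$h_g\le1$, and \emph{strongly feasible} if it is also
$\sigma$-temperate. It is \emph{split} if
$g_X(z,\zeta)=g_X(z,0)+g_X(0,\zeta)$ for all $X,z,\zeta$.

\subsection{Symbol classes}

A measurable function $m>0$ is \emph{$g$-continuous} if there are
$c,C>0$ such that $C^{-1}\le m(X)/m(Y)\le C$ when $g_X(X-Y)\le c$. Let
$$
|a|^g_k(X)=\sup_{g_X(Y_i)\le1}|a^{(k)}(X;Y_1,\dots,Y_k)|,
\qquad
\nm a{m,k}^g=\sum_{l\le k}\sup_W\frac{|a|^g_l}m .
$$
Then $S(m,g)$ consists of the smooth $a$ for which all the norms
$\nm a{m,k}^g$ are finite. We need the standard partition of unity
\cite[Theorem 1.4.10 and Lemma 18.4.4]{Ho3}.

\begin{prop}\label{cover}
Let $G$ be slowly varying and let $\ep>0$ be sufficiently small. There
are points $X_j$, $j\in\mathbf N$, such that the balls
$$
U_j=\sets X{G_{X_j}(X-X_j)<\ep^2}
$$
form a locally finite covering of $W$ with bounded overlap, and there
are $\varphi_j\in C_0^\infty(U_j)$, bounded in $S(1,G)$, with
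$\sum\varphi_j=1$.
\end{prop}

\subsection{Schatten-von Neumann classes}

For $p\in[1,\infty]$, the space $s_{t,p}$ has the norm
\begin{equation}\label{norm}
\nm a{s_{t,p}}=\nm{\Op_t(a)}{\mathscr I_p}
=\sup\big\Vert\{(\Op_t(a)e_i,f_i)\}_i\big\Vert_{\ell^p},
\end{equation}
where $\{e_i\}$ and $\{f_i\}$ range over the finite orthonormal
sequences in $\mathscr S(\rr n)$, and $(\cdot,\cdot)$ is the $L^2$
form. To treat compactness at the same time we allow an additional
exponent $p=\sharp$. Thus $s_{t,\sharp}\subseteq s_{t,\infty}$
consists of the symbols of compact operators, and
$L^\sharp=L_0^\infty\subseteq L^\infty$ of the functions which vanish
at infinity, with the inherited norms.

The following facts are classical (see \cite{Si} and
\cite[Section 18.5]{Ho3}).
\begin{enumerate}
\item[(S1)] Each $s_{t,p}$ is a Banach space, the inclusions
$\mathscr S\subseteq s_{t,p}\subseteq\mathscr S'\subseteq\mathscr D'$
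are continuous, and $C_0^\infty$ is dense in $s_{t,\sharp}$.

\item[(S2)] If $1/p+1/p'=1$, $b\in s_{t,p}$ and $u\in C_0^\infty$,
then
$$
|(b,u)|=(2\pi)^n|\operatorname{Tr}(\Op_t(b)\Op_t(u)^*)|
\le(2\pi)^n\nm b{s_{t,p}}\nm u{s_{t,p'}} .
$$

\item[(S3)] The norm \eqref{norm} is unchanged when $a$ is composed
with a translation, or with a map
$(x,\xi)\mapsto(Ax,(A^{-1})^{\mathsf T}\xi)$,
$A\in\mathrm{GL}(n,\mathbf R)$. For $t=1/2$ this holds for every
linear symplectic map.
\end{enumerate}

Finally we state H\"ormander's continuity theorem. It is
\cite[Theorem 18.6.3]{Ho3}, combined for $t\ne1/2$ with the case $m=1$
of \cite[Theorem 18.5.10]{Ho3}.

\begin{prop}\label{L2}
Let $G$ be strongly feasible, and split if $t\ne1/2$. There are $C$
and $k$ such that $\nm b{s_{t,\infty}}\le C\nm b{1,k}^G$ for all
$b\in S(1,G)$.
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary and sufficient conditions for membership in
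Schatten-von Neumann classes}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We shall prove the following theorem, which contains both Theorem 3.1
and Theorem 3.8 of \cite{BT}.

\begin{thm}\label{main}
Let $t\in\mathbf R$ and $N\ge0$. Assume that $g$ is strongly feasible,
and split if $t\ne1/2$. Let $m$ be $g$-continuous and $a\in S(m,g)$.
\begin{enumerate}
\item If $p\in[1,\infty]$ and $h_g^{N/2}m\in L^p$, then
$\Op_t(a)\in\mathscr I_p$ if and only if $a\in L^p$.

\item If $h_g^{N/2}m\in L^\infty_0$, then $\Op_t(a)$ is compact on
$L^2$ if and only if $a\in L^\infty_0$.
\end{enumerate}
\end{thm}

Part (2) is the case $p=\sharp$ of \eqref{single}. Throughout the
section $t$, $N$, $g$ and $m$ are as in the theorem, and
$$
h=h_g,\qquad G=g/h,\qquad w=h^{N/2}m .
$$

\subsection{Atoms}

We first check that Propositions \ref{cover} and \ref{L2} apply to
$G$, which is clearly split when $g$ is.

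\begin{lemma}\label{metric}
The metric $G$ is strongly feasible, and $w$ is $G$-continuous.
\end{lemma}

\begin{proof}
Since $G^\sigma=hg^\sigma$, we have $h_G=1$ and $g\le G\le G^\sigma$.
The definition of $h$ gives $(h(X)/h(Y))^{\pm1}\le K_g(X,Y)$, so
$K_G\le K_g^2$. As $g\le G$, it follows that $G$ is slowly varying and
that $w$ is $G$-continuous.

Let $Z=X-Y$. If $g_X(Z)\le c$, then $K_G(X,Y)\le C^2$ by \eqref{slow}.
Otherwise
$$
c\,g_X^\sigma(Z)\le g_X(Z)g_X^\sigma(Z)
=G_X(Z)G_X^\sigma(Z)\le G_X^\sigma(Z)^2 .
$$
Hence \eqref{temp} for $g$ implies \eqref{temp} for $G$.
\end{proof}

Fix $X_j$, $U_j$ and $\varphi_j$ as in Proposition \ref{cover}, with
$\ep$ so small that $G_X$ and $w(X)$ are uniformly comparable to
$G_{X_j}$ and $w(X_j)$ for $X\in U_j$. All constants below are
independent of $j$.

We call $\{u_j\}$ a \emph{family of atoms} if
$u_j\in C_0^\infty(U_j)$ and $\{u_j\}$ is bounded in $S(1,G)$. For
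$1\le p<\infty$, let $\ell^p_U$ be the sequence space with norm
$(\sum|c_j|^p|U_j|)^{1/p}$. Let $\ell^\infty_U=\ell^\infty$, and let
$\ell^\sharp_U$ be its subspace of sequences tending to zero.

\begin{prop}\label{atoms}
Let $p\in[1,\infty]\cup\{\sharp\}$, let $E$ be either $L^p$ or
$s_{t,p}$, and let $\{u_j\}$ be a family of atoms. Then
\begin{enumerate}
\item the locally finite sum $Sc=\sum c_ju_j$ defines a bounded map
$S:\ell^p_U\to E$;

\item $Rb=\{(b,u_j)/|U_j|\}_j$ defines a bounded map
$R:E\to\ell^p_U$.
\end{enumerate}
\end{prop}

The proof needs a bound for the trace norm of a single atom.

\begin{lemma}\label{trace}
If $\{u_j\}$ is a family of atoms, then $\nm{u_j}{s_{t,1}}\le C|U_j|$.
\end{lemma}

\begin{proof}
Let $Q=G_{X_j}$, so that $Q\le Q^\sigma$. Among the linear maps in
(S3) there is one, $\kappa$, with $Q(\kappa Z)\le|Z|^2$. Indeed, for
$t=1/2$ we bring $Q$ to its symplectic normal form
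$\sum\lambda_i(z_i^2+\zeta_i^2)$ \cite[Lemma 18.6.4]{Ho3}, where
$Q\le Q^\sigma$ means that $\lambda_i\le1$. For $t\ne1/2$ we choose
$A$ in (S3) so that the split form $Q$ becomes $|z|^2+Q_2(\zeta)$, and
then $Q_2(\zeta)\le Q^\sigma(0,\zeta)=|\zeta|^2$.

The function $v(Z)=u_j(X_j+\kappa Z)$ therefore satisfies
$|\partial^\alpha v|\le C_\alpha$. It is supported in the ellipsoid
$\Omega=\sets Z{Q(\kappa Z)<\ep^2}$, which contains $\ep B$ and has
measure $|U_j|$. Fix $\chi\in C_0^\infty(\ep B)$ with integral $1$.
Then
$$
v=\int_{2\Omega}v\,\chi(\,\cdot\,-X)\,dX
$$
in $\mathscr S$. The integrand is a translate of
$v(\,\cdot\,+X)\chi$, which stays in a bounded subset of $\mathscr S$
as $X$ and $j$ vary. By (S1) and (S3),
$$
\nm{u_j}{s_{t,1}}=\nm v{s_{t,1}}\le C|2\Omega|=4^nC|U_j| .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{atoms}]
(1) Bounded overlap gives $\nm{Sc}{1,k}^G\le C_k\nm c{\ell^\infty}$
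for every $k$. By Proposition \ref{L2}, this settles $p=\infty$.

Next let $c$ be finitely supported. For $p=1$ we have
$\nm{u_j}E\le C|U_j|$, trivially for $L^1$ and by Lemma \ref{trace}
for $s_{t,1}$. Thus $\nm{Sc}E\le C\nm c{\ell^p_U}$ for
$p=1,\infty,\sharp$. The same bound follows for $1<p<\infty$ from the
Riesz-Thorin theorem, applied to $S$ when $E=L^p$, and to the maps
$c\mapsto\{(\Op_t(Sc)e_i,f_i)\}_i$ in \eqref{norm} when $E=s_{t,p}$.
For $p\ne\infty$ and arbitrary $c\in\ell^p_U$, this bound shows that
the partial sums of $Sc$ converge in $E$. Their limit is $Sc$, since
they converge to $Sc$ in $\mathscr D'$.

(2) Let $p\in[1,\infty]$, $b\in E$, and let $c$ be finitely supported.
H\"older's inequality or (S2), followed by (1) for the exponent $p'$,
gives
$$
\Big|\sum_j(Rb)_j\,\overline{c_j}\,|U_j|\Big|
=|(b,Sc)|\le C\nm bE\nm c{\ell^{p'}_U} .
$$
Hence $\nm{Rb}{\ell^p_U}\le C\nm bE$. For $p=\sharp$, the compactly
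supported functions in $E$ are dense, and $R$ maps them to finitely
supported sequences. The bound for $p=\infty$ then gives
$R(E)\subseteq\ell^\sharp_U$.
\end{proof}

\subsection{Decomposition of the symbol}

It remains to write $a$ as a sum of atoms.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p\in[1,\infty]\cup\{\sharp\}$ and $w\in L^p$. We assume that $a$
belongs to one of the spaces $L^p$ and $s_{t,p}$, and show that it
belongs to both.

Choose affine maps $T_j$ with $G_{X_j}(T_jY-X_j)=\ep^2|Y|^2$, so that
$T_jB=U_j$. Functions $u_j\in C_0^\infty(U_j)$ form a family of atoms
exactly when each derivative of $u_j\circ T_j$ is bounded uniformly in
$j$. Fix $0\le\psi\in C_0^\infty(B)$ with integral $1$, and put
\begin{equation}\label{coeff}
a_j=a\circ T_j,\qquad
c_j=w(X_j)+\sum_{|\alpha|<N}
\Big|\int_Ba_j\,\partial^\alpha\psi\,dY\Big|>0 .
\end{equation}
For each $\alpha$, the functions $(\partial^\alpha\psi)\circ T_j^{-1}$
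form a family of atoms. Moreover,
$$
\int_Ba_j\,\partial^\alpha\psi\,dY
=|B|\,\frac{(a,(\partial^\alpha\psi)\circ T_j^{-1})}{|U_j|},
\qquad
w(X_j)\le C\,\frac{(w,\psi\circ T_j^{-1})}{|U_j|} .
$$
Proposition \ref{atoms}\,(2), applied to $a$ and to $w$, shows that
$c\in\ell^p_U$.

We claim that, for every multi-index $\alpha$,
\begin{equation}\label{claim}
\sup_B|\partial^\alpha a_j|\le C_\alpha c_j .
\end{equation}
For $|\alpha|=k\ge N$ this holds because
$$
|a|_k^G=h^{k/2}|a|^g_k\le\nm a{m,k}^g\,w ,
$$
and $w\le Cw(X_j)\le Cc_j$ on $U_j$. For $|\alpha|<N$ we compare
$\partial^\alpha a_j$ with its average against $\psi$. The mean value
theorem and integration by parts give
$$
\sup_B|\partial^\alpha a_j|
\le\Big|\int_B(\partial^\alpha a_j)\,\psi\,dY\Big|
+2\sup_B|\nabla\partial^\alpha a_j|
\le c_j+2\sup_B|\nabla\partial^\alpha a_j| ,
$$
and \eqref{claim} follows by downward induction on $|\alpha|$.

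By \eqref{claim} and Leibniz' rule, the functions
$u_j=\varphi_ja/c_j$ form a family of atoms. Since $a=\sum c_ju_j$ and
$c\in\ell^p_U$, Proposition \ref{atoms}\,(1) gives
$a\in L^p\cap s_{t,p}$.
\end{proof}

\begin{rem}
The proof also gives estimates. The norm of $S$ is controlled by
$\sup_j\nm{u_j}{1,k}^G$ for one fixed integer $k$, which we may take
$\ge N$. For $a\ne0$, replace $w(X_j)$ in \eqref{coeff} by
$\nm a{m,k}^gw(X_j)$. Then the constants in \eqref{claim} with
$|\alpha|\le k$ do not depend on $a$. If $E$ and $F$ denote $L^p$ and
$s_{t,p}$, in either order, we obtain
$$
\nm aE\le C\big(\nm aF+\nm a{m,k}^g\nm{h_g^{N/2}m}{L^p}\big),
$$
with $C$ independent of $a$. We have not tried to make $k$ small.
Explicit counts of derivatives for the estimate with $E=s_{1/2,p}$ are
given in \cite{To} and \cite[Section 4]{BT}.
\end{rem}

\begin{rem}
Temperateness of $g$ is needed only for Proposition \ref{L2}. If $g$
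is merely feasible, we can interpolate with $p=2$ instead of
$p=\infty$, using $\nm b{s_{t,2}}=(2\pi)^{-n/2}\nm b{L^2}$. For
$E=s_{t,p}$, this gives Proposition \ref{atoms}\,(1) when $p\le2$, and
hence (2) when $p\ge2$ or $p=\sharp$. For $E=L^p$ nothing changes. So
$a\in L^p$ still implies $a\in s_{t,p}$ when $p\le2$, and the converse
still holds when $p\ge2$ or $p=\sharp$. In particular, the proof
covers all of \cite[Proposition 3.3]{BT}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A consequence for the classes $S^r_{\rho,\delta}$}
\label{sec:cons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finish with the special case highlighted in \cite{BT}. With
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the class $S^r_{\rho,\delta}$
is $S(m,g)$ for
$$
m(x,\xi)=\langle\xi\rangle^r,\qquad
g_{x,\xi}(z,\zeta)=\langle\xi\rangle^{2\delta}|z|^2
+\langle\xi\rangle^{-2\rho}|\zeta|^2 .
$$

\begin{prop}
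Let $r,t\in\mathbf R$, $0\le\delta<\rho\le1$ and
$a\in S^r_{\rho,\delta}$. Then $\Op_t(a)$ is bounded on $L^2$ exactly
when $a$ is a bounded function.
\end{prop}

\begin{proof}
The metric is split and strongly feasible
\cite[Sections 18.4--18.5]{Ho3}, and
$h_g=\langle\xi\rangle^{\delta-\rho}$. Hence $h_g^{N/2}m$ is bounded
for large $N$, and Theorem \ref{main} applies with $p=\infty$.
\end{proof}

\end{document}
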